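# On the tunneling origin of polyamorphism in fullerite-based orientational glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

The first-order polyamorphous transition in gas-doped C₆₀ has been described by postulating two glass phases and adding independent tunneling states (TS) to account for the negative thermal expansion. Here the transition is derived from the TS themselves, by including the dilatation which they produce and to which their tunnel amplitudes respond.

For any distribution of splittings and asymmetries, the model glass becomes unstable on cooling if and only if one explicit number exceeds unity. For symmetric TS this number is $\Lambda=e\gamma^2n\langle\Delta_0\rangle/2K$, where $n$ is the TS density, $\Delta_0$ the tunnel amplitude, $-\gamma$ its Grüneisen parameter and $K$ the bulk modulus. Above the threshold there is a first-order transition to an expanded low-temperature phase. It is proved to remain sharp in a free polycrystal with weak disorder and weak direct interactions.

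The same model gives the transition temperature, the limits of the hysteresis, coinciding peaks of the negative expansion and its relaxation time, and a late-stage Kolmogorov exponent of unity. The work is theoretical, and the comparison with published data is at the level of orders of magnitude.

## Introduction

Below about 90 K the molecular orientations in fullerite C₆₀ are frozen. Low rotational barriers are expected to survive at the boundaries between orientational clusters [4]. Tunneling through barriers that fall as the lattice expands contributes negatively to the thermal expansion coefficient $\alpha(T)$ [5].

Dilatometry of doped fullerite [1–3] has revealed the following anomalies.

(i) Dopants that expand the lattice produce a wide hysteresis of $\alpha(T)$, which pure C₆₀ lacks.

(ii) The low-temperature state (phase 1) has the larger volume and a slowly relaxing negative contribution $-B(T)$. The high-temperature state (phase 2) shows only the lattice contribution $A(T)$.

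(iii) In D₂–C₆₀ the peak of $B(T)$ is unexpectedly narrow, and the relaxation time peaks at nearly the same temperature.

Aleksandrovskii, Bakai and co-workers [1] interpreted (i) as a first-order transition between two glasses. Their theory assumes two free-energy minima with different short-range order, and treats the TS separately. It gives no condition for the two minima to exist, and it does not reproduce (iii). That approach was continued by Bakai [6], and tunneling of the dopant was proposed as another source of negative expansion [7]; for these two works I rely on the review [8]. I know of no derivation of the transition from the TS.

Several ideas used below come from other problems. A volume-dependent energy scale makes transitions discontinuous in magnets [9] and in cerium [10]. The tangency of a line and an exponential, which produces the factor $e$, underlies Semenov's explosion criterion [11]. Shear rigidity is known to generate a long-range interaction [12] and a macroscopic barrier between coherent phases [13].

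Section 1 shows that the theory of [1] needs a new ingredient. Section 2 derives the transition, its sharpness, the thermal expansion and the kinetics. Section 3 compares the results with experiment. The Boltzmann constant is unity.

## 1. Published results and their present interpretation.

### 1.1 Transition temperature.

In [1] the coexistence temperature $T_e$ follows from balancing an energy difference $\delta\varepsilon$ against the free energy of three librons whose frequency changes by $\delta\Omega$. Equation (28) of that paper is

$$T_e=-\hbar\Omega\Big/\ln\frac{\delta\varepsilon}{3\hbar\,\delta\Omega}.\tag{1}$$

The values adopted there are $\hbar\Omega=40$ K, $\delta\varepsilon\sim10$ K and $\delta\Omega/\Omega=10^{-4}$–$10^{-3}$. The argument of the logarithm is then 80–800, so Eq. (1) gives −9 to −6 K rather than the quoted +10 K.

Using the exact oscillator free energy does not help. The derivative of $T\ln(1-e^{-\hbar\Omega/T})$ with respect to $\ln\Omega$ is less than $T$. Three modes shifted by $10^{-3}$ can therefore balance 10 K only at $T>3\cdot10^3$ K.

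### 1.2 Shape of the negative contribution.

Any fixed ensemble of independent equilibrium TS with negative contributions gives

$$B(T)=T^{-2}\sum_kw_k\,\mathrm{sech}^2z_k,\qquad z_k=E_k/2T,\quad w_k\ge0,$$

where $E_k$ are the splittings. Put $g=z\tanh z$ and average with weights proportional to $w_k\,\mathrm{sech}^2z_k$. Then $L\equiv d\ln B/d\ln T=2\langle g\rangle-2$. From $\cosh z\ge1+z^2/2\ge\sqrt2\,z$ we have

$$z^2\,\mathrm{sech}^2z\le1/2,\tag{2}$$

and hence

$$\frac{d\langle g\rangle}{d\ln T}=2\,\mathrm{Var}\,g-\langle g+z^2\mathrm{sech}^2z\rangle\ge-\langle g\rangle-\frac12 .$$

Thus $T(L+3)$ never decreases. If $B$ peaks at $T_1$, then

$$L(T)\le3(T_1/T-1)\qquad\text{for }T<T_1.\tag{3}$$

In D₂–C₆₀, $B$ peaks at 6 K and $B/A$ near 5 K [1]. With $A\propto T^3$, the second fact means $L(5\,\mathrm K)=3$, whereas Eq. (3) allows at most 0.6. No distribution of such TS removes this discrepancy.

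## 2. Theory.

### 2.1. Tunneling states in an elastic polycluster.

The model consists of four assumptions.

(a) The sample is a connected three-dimensional body with a free Lipschitz surface, of fixed shape and volume $V$. Its elastic energy density is $\frac12K(\mathrm{div}\,\mathbf u)^2+Q(\mathbf r,e')$. Here $e'$ is the traceless strain and $Q$ is a quadratic form with $\mu|e'|^2\le Q\le\mu'|e'|^2$, $\mu>0$. This includes cubic polycrystals of any texture.

(b) The sample consists of $N$ clusters of volume $v$. There are finitely many kinds of TS, with densities $n_k$ and $n=\sum n_k$. Each TS responds to the mean dilatation $\theta$ of its cluster. Its levels are $\pm E_k/2$, where $E_k^2=\Delta_k^2+\Delta_{0k}^2(\theta)$. As in [1], the asymmetries $\Delta_k$ do not depend on volume.

(c) The tunneling exponent is linear in $\theta$ over at least one $e$-fold change of the amplitude:

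$$\Delta_{0k}(\theta)=\delta_ke^{\gamma\theta}\quad\text{for }\theta\le\theta_m,\qquad\gamma>0,\quad\gamma\theta_m\ge1.\tag{4}$$

Beyond $\theta_m$ the amplitudes saturate in an arbitrary way. They are smooth and bounded, with bounded positive derivatives.

(d) As in [1], the lattice contribution is additive. The dilatation is counted from the volume that the lattice alone would have at the same temperature.

Minimizing the elastic energy at fixed cluster dilatations $\theta_i$ and summing over the TS levels gives

$$F_0=R(\{\theta_i\})+v\sum_i\Phi(\theta_i,T),\qquad
\Phi=\frac{K\theta^2}{2}-T\sum_kn_k\ln\Big(2\cosh\frac{E_k(\theta)}{2T}\Big),\tag{5}$$

$$R=\inf_{\mathbf u}\int\Big[\frac K2(\mathrm{div}\,\mathbf u-\Theta)^2+Q\Big]d^3r.\tag{6}$$

Here $\Theta(\mathbf r)=\theta_i$ in cluster $i$, and $\mathbf u$ has the prescribed cluster dilatations.

The quadratic form $R$ is nonnegative and vanishes for uniform $\Theta$. Hence $\min F_0=V\min\Phi$. A uniform stationary state has a positive second variation exactly when $K_T\equiv\Phi_{\theta\theta}>0$. Subscripts $\theta$ and $T$ on $\Phi$, $\Pi$ and $s$ denote derivatives.

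### 2.2. Low temperature polyamorphous transformation.

**Tunnel pressure.** Uniform stationary states satisfy

$$K\theta=\Pi(\theta,T)\equiv\frac12\sum_kn_kE_k'(\theta)\tanh\frac{E_k}{2T}.\tag{7}$$

The pressure $\Pi$ is positive and bounded, and it decreases strictly to zero as $T$ rises. For $\theta\le\theta_m$ and $T>0$ it also obeys

$$\gamma\Pi<\Pi_\theta<2\gamma\Pi,\qquad\Pi_{\theta\theta}>0,\tag{8}$$

whatever the distribution of TS.

To prove Eq. (8), take one kind of TS and put $x=\gamma\theta$, $z=E/2T$, $\rho=\Delta_0^2/E^2$, $t=\tanh z$ and $c=z\,\mathrm{sech}^2z$. Its term in $\Pi$ is $\gamma Tn_kp$, with $p=\rho zt$. Using $dz/dx=\rho z$ and $d\rho/dx=2\rho(1-\rho)$, we find

$$\frac{d\ln p}{dx}=2-\rho+\rho\,\frac ct,$$

$$\frac{d^2p}{dx^2}=\rho z\Big\{\big[1+3(1-\rho)^2-2\rho^2zc\big]t+3\rho(2-\rho)c\Big\}.$$

The first expression lies strictly between 1 and 2, since $0<c<t$ and $0<\rho\le1$. The second is positive by Eq. (2). Summing over $k$ gives Eq. (8).

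**Criterion.** Define

$$\Lambda=\min_{0<\theta\le1/\gamma}\frac{\Pi(\theta,0)}{K\theta}
=\frac{\gamma^2}{2K}\min_{0<x\le1}\frac{e^{2x}}{x}\sum_k\frac{n_k\delta_k^2}{\sqrt{\Delta_k^2+\delta_k^2e^{2x}}}.\tag{9}$$

For symmetric TS, $\Lambda=e\gamma^2\sum n_k\delta_k/2K$. Phase 2 is the solution of Eq. (7) that starts from $\theta=0$ at infinite temperature.

*If $\Lambda\le1$, phase 2 is locally stable, with $\theta<1/\gamma$, at every $T>0$.*

*If $\Lambda>1$, phase 2 ends at a temperature $T_->0$ and a dilatation $\theta_-$ with $\frac12<\gamma\theta_-<1$. Below $T_-$ every solution of Eq. (7) has $\theta>\theta_m$. At a temperature $T_e>T_-$ the absolute minimum of $\Phi$ jumps on heating from $\theta_1>\theta_m$ to $\theta_2<\theta_-$. The entropy density rises by $\Delta s$, with $0<\Delta s<n\ln2$.*

**Derivation.** Let $\Lambda\le1$, and let $\theta_*$ give the minimum in Eq. (9). For $T>0$ the convex function $\Pi-K\theta$ is positive at $0$ and negative at $\theta_*$. It has exactly one zero between them, and its slope there is negative. This zero depends smoothly on $T$ and has $K_T>0$.

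For the second case, let $T_s(\theta)$ be the temperature at which a given $\theta>0$ solves Eq. (7). Put $T_s=0$ if there is no such temperature. This function is continuous, diverges as $\theta\to0$, and vanishes at large $\theta$. The derivative $\Phi_\theta$ has the sign of $T-T_s(\theta)$. Where $T_s>0$,

$$T_s'=-K_T/|\Pi_T|,\qquad K_T=K(1-\theta\Pi_\theta/\Pi).\tag{10}$$

Let $\Lambda>1$. By the $T\to0$ limit of Eq. (8), $\Pi(\theta,0)/\theta$ does not decrease on $[1/\gamma,\theta_m]$. Therefore $T_s>0$ on all of $(0,\theta_m]$. Equations (8) and (10) give $T_s'<0$ for $x\le\frac12$, and $T_s'>0$ for $1\le x\le\gamma\theta_m$.

At a zero of $T_s'$, the strictly convex function $\Pi-K\theta$ has a double zero, so it is positive elsewhere on $(0,\theta_m]$. That point is then the strict minimum of $T_s$ on this interval. There is thus exactly one such point, $\theta_-$, and $T_-=T_s(\theta_-)$.

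For $T\le T_-$, $\Phi$ decreases all the way to $\theta_m$, so its minimizers lie above $\theta_m$. For

$$T\ge T_+\equiv\max_{\theta\ge\theta_-}T_s(\theta)\tag{11}$$

they lie below $\theta_-$. The point $\theta_m$ is never a minimizer, since $K_T<0$ when it is stationary. The two sets of temperatures having a minimizer above or below $\theta_m$ are closed and cover $[T_-,T_+]$. They therefore meet at an interior point $T_e$.

The entropy density $s=-\Phi_T$ lies between $0$ and $n\ln2$, and $s_\theta=\Pi_T<0$. So $\Phi(\theta,T')-\Phi(\theta,T)$ increases strictly with $\theta$ when $T'>T$. Minimizers can then only move down on heating, and $T_e$ is unique.

Let $\theta_1$ be the smallest minimizer above $\theta_m$ at $T_e$, and $\theta_2$ the one below. Put $s_j=s(\theta_j,T_e)$. Then $\Delta s=s_2-s_1>0$, which completes the derivation.

No change of short-range order is involved. In the terminology of [1], the transition is isoconfigurational.

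**Characteristic temperatures.** Put

$$T_0=\frac{e\gamma^2}{2K}\sum_kn_k\delta_k^2 .$$

Since $\tanh z<z$, Eq. (7) gives

$$T_s<T_0\,e^{2x-1}/2x\qquad(0<\theta\le\theta_m).\tag{12}$$

Let $\Lambda>1$, $E_*=\max_kE_k(1/\gamma)$ and $z_*=E_*/2T_-$. The ratio $\tanh z/z$ decreases and $e^{2x-1}\ge2x$, so Eq. (7) also gives $T_-\ge T_0\tanh z_*/z_*$. For $E_*<2T_0$ it follows that

$$\frac{E_*}{2\,\mathrm{artanh}(E_*/2T_0)}\le T_-<T_0.\tag{13}$$

Closed formulas result in the limit $E_k\ll2T$ with abrupt saturation at $x_m=\gamma\theta_m$. Up to a term independent of $x$, we then have $\gamma^2\Phi/K=x^2/2-T_0e^{2x-1}/4T$ for $x\le x_m$. Equating the two minima gives

$$T_-=T_0,\qquad T_+=T_0\frac{e^{2x_m-1}}{2x_m},\qquad T_e=T_0\frac{e^{2x_2-1}}{2x_2},\tag{14}$$

where $x_2<\frac12$ solves $x_m^2-x_2^2=x_2\big[e^{2(x_m-x_2)}-1\big]$. In this limit $T_-$ and $T_+$ determine $T_e$ without any knowledge of the TS distribution.

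**Interacting and many-level states.** The existence of the volume jump does not require independent two-level systems. Let a cluster have any finite-dimensional Hamiltonian $H_0-D(\theta)X$. Here $H_0$ contains arbitrary disorder and interactions, and the tunneling operator $X$ has zero diagonal in an eigenbasis of $H_0$. The factor $D$ obeys assumption (c), with $D(0)=1$. Let $X_0$ be the $T\to0$ limit of $\langle X\rangle/v$ at $\theta=0$.

*If $e\gamma^2X_0/K>1$, the absolute minimum of $\Phi$ jumps across $\theta_m$ at some positive temperature.*

Indeed, now $\Pi=D'\langle X\rangle/v$. The average $\langle X\rangle$ vanishes at $D=0$. It increases strictly with $D$, because its derivative is a static susceptibility. Thus $\Pi>0$ and $\Pi_\theta>\gamma\Pi$ for $\theta\le\theta_m$, and again $\theta_m$ is never a minimizer.

At low $T$ we have $\Pi>Ke^{\gamma\theta-1}/\gamma\ge K\theta$ on $[0,\theta_m]$, so the minimizers exceed $\theta_m$. At high $T$, $\Pi\to0$ uniformly and the minimizers approach zero. The closed-set argument above then applies. It does not matter whether the tunneling object is a C₆₀ molecule or a dopant.

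### 2.3. Sharpness of the transition in a disordered sample.

We return to model (5) with $\Lambda>1$. So far the clusters were identical and their dilatations did not fluctuate. Quenched disorder can round a first-order transition [14], so both restrictions must be removed.

Let $F(\{\theta_i\},T)$ be the free energy obtained by tracing over the TS with any temperature-independent Hamiltonian. Assume only that, near $T_e$,

$$|F-F_0|\le wV.\tag{15}$$

This admits direct interactions of any sign, range or operator form whose norm per unit volume is small. It also admits variations between clusters. Independent random placement of the TS gives $w=O(v^{-1/2})$.

Treat the $\theta_i$ as classical variables with mean $\bar\theta$. Let $Z_1$ and $Z_2$ be the integrals of $e^{-F/T}$ over the regions $\bar\theta\ge\theta_m$ and $\bar\theta\le\theta_m$. Put $f_j=-(T/V)\ln Z_j$.

*Fix $0<\eta<\Delta s$. There are positive $h,b,w_0,v_0$, independent of $V$ and of the division into clusters, such that the following holds for $w\le w_0$, $v\ge v_0$ and $|T-T_e|\le h$. The difference $f_1-f_2$ has exactly one zero, and*

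$$\frac{d}{dT}(f_1-f_2)\ge\Delta s-\eta.\tag{16}$$

*Moreover, every configuration with $\bar\theta=\theta_m$ has $F\ge V(f_j+b)$ for $j=1,2$.*

Since $Z_1/Z_2=e^{-V(f_1-f_2)/T}$, the transition has width $O(1/V)$. As $V\to\infty$ at fixed cluster size, the entropy density jumps by at least $\Delta s-\eta$. The barrier between the phases is proportional to the volume. The derivation has three steps.

**Rigidity.** We use the trace-free Korn inequality [15]. On a bounded connected Lipschitz domain in three dimensions, every $\mathbf u\in H^1$ has a conformal Killing field $\mathbf k$ with $\|\nabla(\mathbf u-\mathbf k)\|_2\le C\|e'\|_2$. The constant is unchanged by scaling, and $\mathrm{div}\,\mathbf k$ is an affine function. Equation (6) therefore gives

$$\min_{\ell\ \mathrm{affine}}\|\Theta-\ell\|_2^2\le C'R.\tag{17}$$

Let $\Phi_e=\min\Phi(\cdot,T_e)$. Take any sequence of samples and configurations with $F_0(T_e)/V\to\Phi_e$, and rescale them to unit volume. The functions $\Theta$ are bounded in $L^2$, because $\Phi$ grows quadratically. By Eq. (17), a subsequence converges in $L^2$ to an affine function.

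By Fatou's lemma and continuity, this limit takes its values among the minimizers of $\Phi$. It avoids $\theta_m$, so it lies entirely on one side of $\theta_m$.

Let $\bar s$ be the mean of $s(\theta_i,T_e)$. We conclude that there is $b>0$ such that $F_0(T_e)\le V(\Phi_e+4b)$ implies

$$\bar\theta>\theta_m,\ \ \bar s\le s_1+\eta/8\qquad\text{or}\qquad\bar\theta<\theta_m,\ \ \bar s\ge s_2-\eta/8.\tag{18}$$

Choose $h$ so that $2hn\ln2\le b$, and so that $|s(\theta,T)-s(\theta,T_e)|\le\eta/8$ for all $\theta$ when $|T-T_e|\le2h$. In this window, $F_0/V$ differs from its value at $T_e$ by at most $b$.

Let $\psi_j(T)$ be the minimum of $F_0/V$ over region $j$. Then $\psi_j(T_e)=\Phi_e$ and $\psi_j(T)\le\Phi_e+b$, so the minimizing configurations obey Eq. (18). Use the minimizer at one temperature as a trial state at another. For $T'>T$ in the window this gives

$$\frac{\psi_1(T')-\psi_1(T)}{T'-T}\ge-s_1-\frac\eta4,\qquad
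\frac{\psi_2(T')-\psi_2(T)}{T'-T}\le-s_2+\frac\eta4.\tag{19}$$

On the surface $\bar\theta=\theta_m$, Eq. (18) also gives $F_0>V(\Phi_e+3b)\ge V(\psi_j+2b)$.

**Fluctuations.** Put $\epsilon=2\pi T/Kv<1$. Since $\Phi\ge K\theta^2/2-C$, in region $j$ we have

$$F_0\ge(1-\epsilon)V\psi_j+\epsilon\Big(\tfrac12Kv\sum_i\theta_i^2-CV\Big).$$

With this choice of $\epsilon$ each Gaussian integral equals unity. Hence $f_j\ge\psi_j-w-C\epsilon$, with a new constant.

For the opposite bound, integrate only over a cube of side $\epsilon$ with one corner at the minimizer. Direct the cube toward larger $\theta_i$ for $j=1$ and toward smaller $\theta_i$ for $j=2$, so that it stays in its region.

Choosing $\mathbf u$ in Eq. (6) as the gradient of the Newtonian potential of $\Theta$ shows that $R\le\mu'v\sum\theta_i^2$. The minimizer has bounded mean square, and $\Phi_\theta$ grows at most linearly. So $F_0$ varies by at most $C\epsilon V$ over the cube, and

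$$f_j\le\psi_j+w+C\epsilon+(T/v)\ln(1/\epsilon).$$

With $v$ measured in molecular volumes, the two bounds give

$$|f_j-\psi_j|\le r\equiv w+C\,\frac{\ln v}{v}.\tag{20}$$

**Crossing.** Choose $w_0$ and $v_0$ so that $r\le\min(\eta h/8,\,b/2)$. Each $f_j$ is concave in $T$. For $|T-T_e|\le h$, Eqs. (19) and (20) then yield

$$f_1'(T)\ge\frac{f_1(T+h)-f_1(T)}{h}\ge-s_1-\frac\eta2,$$

$$f_2'(T)\le\frac{f_2(T)-f_2(T-h)}{h}\le-s_2+\frac\eta2 .$$

This proves Eq. (16). By Eqs. (19) and (20), $f_1-f_2$ has the sign of $T-T_e$ once $|T-T_e|>4r/\Delta s$. Since $4r/\Delta s<h/2$, the zero exists. Finally, at $\bar\theta=\theta_m$ we have $F\ge V(f_j+2b-2r)\ge V(f_j+b)$.

### 2.4. Thermal expansion coefficient.

On a stable branch, differentiation of Eq. (7) gives

$$B(T)=-\frac13\frac{d\theta}{dT}=\frac{1}{12K_TT^2}\sum_kn_kE_kE_k'\,\mathrm{sech}^2\frac{E_k}{2T}>0.\tag{21}$$

The bare modulus $K$ of the independent-TS formula is replaced by $K_T$, which vanishes at the end of a branch. Also $B=1/(3|T_s'|)$. Near a nondegenerate maximum $T_+$ of $T_s$, therefore,

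$$B\simeq\tfrac13\big[\,2|T_s''|\,(T_+-T)\,\big]^{-1/2}.\tag{22}$$

The heating peak is thus not restricted by Eq. (3).

In phase 2 the negative contribution is bounded. For $T>T_0$, Eq. (12) gives $x<T_0/2T$. Also $T|\Pi_T|<\Pi=K\theta$, and Eq. (8) gives $K_T>K(1-2x)$. Hence

$$B<\frac{T_0}{6\gamma T(T-T_0)}.\tag{23}$$

For $\Lambda\le1$ the criterion gives $3\int_0^\infty B\,dT\le1/\gamma$, with equality for symmetric TS at $\Lambda=1$. This is the largest total contraction the TS can produce without hysteresis.

### 2.5. Relaxation process.

Consider uniform deformations, with clusters large enough for fluctuations to be neglected. Let $y_k$ be the population difference of the two levels, and $t_k=\tanh(E_k/2T)$. The rate equations are

$$\zeta\dot\theta=\tfrac12\sum_kn_kE_k'y_k-K\theta,\qquad\dot y_k=\Gamma_k(\theta,T)\,(t_k-y_k).\tag{24}$$

The viscosity $\zeta$ and the smooth rates $\Gamma_k$ are positive but otherwise arbitrary.

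**Hysteresis.** *After a temperature step from a stationary state, $\theta$ moves monotonically to the nearest solution of Eq. (7) below it on heating, or above it on cooling.*

To show this, put $a_k=y_k-t_k$ and $q=-\zeta\dot\theta$. Along the trajectory,

$$\dot a_k=-\Gamma_ka_k+\frac{t_k'}{\zeta}\,q,\qquad
\dot q=-\frac{K-\frac12\sum n_kE_k''y_k}{\zeta}\,q+\frac12\sum_kn_kE_k'\Gamma_ka_k,$$

where primes denote $\theta$-derivatives. The off-diagonal coefficients are positive, so this system preserves positivity. A heating step leaves $a_k>0$ and $q=0$. Thereafter $\theta$ and all the $y_k$ decrease.

The trajectory cannot reach a solution of Eq. (7) in finite time, because $a_k>0$ would give $q<0$ there. Being bounded and monotone, it converges to the nearest solution below. For cooling all signs are reversed.

If $\Lambda\le1$, a sample prepared at high temperature therefore follows phase 2 reversibly. If $\Lambda>1$, cooling below $T_-$ takes it to a state $\theta_c>\theta_m$. It returns to phase 2 only on heating above the maximum of $T_s$ on $[\theta_-,\theta_c]$. This temperature exceeds $T_-$, and it equals $T_+$ when $T_s$ has a single hump. *Stepwise cycling between high and sufficiently low temperatures thus shows hysteresis if and only if $\Lambda>1$.*

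**Late stage.** Linearize Eq. (24) about a final state with $K_T>0$, and put $\kappa_k=\frac12n_kE_k't_k'$. A mode $e^{-\omega t}$ with positive components exists when

$$K_T=\omega\Big[\zeta+\sum_k\frac{\kappa_k}{\Gamma_k-\omega}\Big],\qquad0<\omega<\Gamma_{\min}.\tag{25}$$

The right-hand side increases from zero to infinity, so there is exactly one root. By the Perron–Frobenius theorem, this mode is simple and is the slowest one. Its left eigenvector $\mathbf l$ is positive.

The deviation $\mathbf d$ from the final state has components of one sign, so $|\mathbf d|\le C|\mathbf l\cdot\mathbf d|$. Hence $\frac{d}{dt}\ln|\mathbf l\cdot\mathbf d|=-\omega+O(|\mathbf d|)$, and the error is integrable in time. The other modes decay faster. It follows that

$$\theta(t)-\theta(\infty)\simeq C_1e^{-t/\tau},\qquad C_1\ne0,\quad\tau=1/\omega.\tag{26}$$

This is the Kolmogorov law with exponent 1, obtained without a moving phase boundary.

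Put $\zeta_*=\zeta+\sum\kappa_k/\Gamma_k$. The bracket in Eq. (25) lies between $\zeta_*$ and $\zeta_*/(1-\omega/\Gamma_{\min})$, so

$$\frac{\zeta_*}{K_T}\le\tau\le\frac{\zeta_*}{K_T}+\frac1{\Gamma_{\min}}.\tag{27}$$

By Eqs. (21) and (27), $B$ and $\tau$ are enhanced by the same factor $1/K_T$ and diverge at the same temperature.

**Waiting time.** Take one kind of symmetric TS with the one-phonon rate $\Gamma=C_{ph}\Delta_0^3\coth(\Delta_0/2T)$ [16]. While $\theta\le1/\gamma$, we have $\dot y\le C_{ph}e^3\delta^3$. By Eq. (24), reaching $\theta=1/\gamma$ requires $y\ge1/\Lambda$. The formation of phase 1 therefore takes a time

$$t\ge\frac{1/\Lambda-y(0)}{C_{ph}\,e^3\delta^3}.\tag{28}$$

## 3. Comparison with experiment.

Only numbers stated in the texts of [1–3] are used. No curves have been fitted.

**Doping.** $\Lambda$ increases with every $n_k$ and $\delta_k$. A dopant that lowers barriers or adds TS can carry the glass across $\Lambda=1$. This accounts for the presence or absence of hysteresis in (i).

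**The two phases.** Phase 1 necessarily has the larger volume. In phase 2, $B$ is limited by Eq. (23). The one-phonon rates there are also lower, by at least the squared ratio of the tunnel amplitudes. Both effects act in the direction of (ii). Equations (22) and (27) provide the narrow peak and the accompanying slow relaxation of (iii).

**Magnitudes.** For Xe–C₆₀, the X-ray hysteresis quoted in [1] covers 7–65 K, although 7 K was also the lowest temperature measured. Taking these values for $T_-$ and $T_+$, Eq. (14) gives

$$x_m\approx2.4,\qquad x_2\approx0.053,\qquad T_e\approx27\ \mathrm K.$$

The tentative value in [1] is 20 K. The volume change $10^{-3}$ quoted there requires $\gamma\approx2.3\cdot10^3$.

As an illustration, take symmetric TS with $\delta=2.5$ K, together with $K=10.3$ GPa and a molar volume of 417 cm³ [2]. The consequences are as follows.

- There are about 0.08 TS per molecule, and $\Lambda\approx2.8$.
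- The splitting in phase 1 is about 28 K, between the values of 10 and 40 K fitted in [1].
- The entropy jump is about 0.01 per molecule. A value this small is consistent with the absence of a calorimetric signature in N₂–C₆₀ [17].
- For small $y(0)$, Eq. (28) gives at least about 20 low-temperature relaxation times of phase 1. This means hours if that time is about 400 s. Waiting times of 2.5–3 h were found for N₂ and Kr doping [2,3].

**A test.** A pressure $P$ adds $P\theta$ to $\Phi$. After a shift of $\theta$, this multiplies every $\delta_k$ by $e^{-\gamma P/K}$. For symmetric TS, a sample cooled under a pressure above

$$P_c=(K/\gamma)\ln\Lambda\tag{29}$$

should show no hysteresis. In the illustration, $P_c$ is only about 5 MPa.

**Limitations.** These estimates do not establish that fullerite realizes the mechanism.

- The required $\gamma$ exceeds the values of a few hundred estimated for simple barriers [8], although unusually large negative Grüneisen parameters have been reported for C₆₀ [2].
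- Assumption (d) matters in the upper part of the loop, where the lattice expansion is comparable to or larger than $\theta$.
- The measured loops are smooth, whereas a uniform sample transforms abruptly. Strong inhomogeneity, and thermal nucleation far from $T_e$, are not treated here.

## Conclusions.

Tunneling states coupled to the dilatation of their clusters suffice to produce polyamorphism. The two phases need not be postulated.

Within the model, $\Lambda>1$ is necessary and sufficient for hysteresis, for any distribution of two-level states. An analogous condition guarantees a volume jump for interacting and many-level states. For large clusters and weak disorder, shear rigidity keeps the transition of the two-level model sharp, with a nonzero latent heat and a barrier proportional to the sample volume.

Equations (13) and (14) replace the libron estimate of the transition temperature, which has no positive solution for the published parameters. The same mechanism gives the sign of the volume jump, an expansion peak narrower than independent TS allow, a coinciding peak of the relaxation time, and a Kolmogorov exponent of unity. Dilatometry under a few megapascals would test whether it operates in doped C₆₀.

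## References

1. A.N. Aleksandrovskii, A.S. Bakai, D. Cassidy, A.V. Dolbin, V.B. Esel'son, G.E. Gadd, V.G. Gavrilko, V.G. Manzhelii, S. Moricca, B. Sundqvist, Low Temp. Phys. **31**, 429 (2005); cond-mat/0407791.
2. A.N. Aleksandrovskii et al., Low Temp. Phys. **29**, 324 (2003); cond-mat/0212578.
3. V.G. Manzhelii et al., *Thermal expansion and polyamorphism of N₂–C₆₀ solutions*, cond-mat/0602542.
4. J.M. Khalack, V.M. Loktev, Low Temp. Phys. **29**, 429 (2003).
5. F.W. Sheard, AIP Conf. Proc. **3**, 155 (1972); Yu.A. Freiman, Sov. J. Low Temp. Phys. **9**, 335 (1983).
6. A.S. Bakai, Low Temp. Phys. **32**, 868 (2006).
7. M.A. Strzhemechny, I.V. Legchenkova, Low Temp. Phys. **36**, 370 (2010).
8. M.A. Strzhemechny, A.V. Dolbin, *Novel carbon materials: new tunneling systems*, arXiv:1303.6581.
9. C.P. Bean, D.S. Rodbell, Phys. Rev. **126**, 104 (1962).
10. J.W. Allen, R.M. Martin, Phys. Rev. Lett. **49**, 1106 (1982).
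11. N.N. Semenov, Z. Phys. **48**, 571 (1928).
12. A.I. Larkin, S.A. Pikin, Sov. Phys. JETP **29**, 891 (1969); H. Wagner, H. Horner, Adv. Phys. **23**, 587 (1974).
13. R.B. Schwarz, A.G. Khachaturyan, Phys. Rev. Lett. **74**, 2523 (1995); J.M. Ball, R.D. James, Arch. Ration. Mech. Anal. **218**, 1363 (2015).
14. Y. Imry, M. Wortis, Phys. Rev. B **19**, 3580 (1979).
15. S. Dain, Calc. Var. Partial Differ. Equ. **25**, 535 (2006); gr-qc/0505022.
16. J. Jäckle, Z. Phys. **257**, 212 (1972).
17. *Low temperature heat capacity of fullerite C₆₀ doped with nitrogen*, cond-mat/0609056.
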